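# Dissecting the orthoscheme with exponentially many pieces, and lossless constant weight coding in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the least number of pieces in a dissection of the $w$-dimensional orthoscheme to a brick is $2^{\Theta(w)}$. The best previous upper bound was $w!$. The result holds uniformly for all Hill simplices of the first type. We also give an explicit dissection that can be evaluated in $O(w\log^2 w)$ operations, improving on $O(w^2)$. Finally, we encode and decode binary words of length $n$ and weight $w$ with no rate loss, in time quasi-linear in $w\log n$.

## 1. Introduction

Let
$$T_w=\{x\in\mathbb R^w:0\le x_1\le\dots\le x_w\le1\},\qquad B_w=\prod_{k=1}^w[0,1/k].$$
The orthoscheme $T_w$ and the brick $B_w$ both have volume $1/w!$. More generally, let $v_1,\dots,v_w$ be unit vectors with $v_i\cdot v_j=\alpha$ for $i\ne j$, where $-1/(w-1)<\alpha<1$. Then
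$$H_w(\alpha)=\Big\{\sum_i x_iv_i:x\in T_w\Big\}$$
is a *Hill simplex of the first type*, and $H_w(0)$ is congruent to $T_w$.

A *dissection* of $P$ to $Q$ with $m$ pieces consists of polytopes $P_1,\dots,P_m$ and isometries $g_1,\dots,g_m$ such that $P=\bigcup P_i$ and $Q=\bigcup g_iP_i$, with disjoint interiors in both unions. As in [1, 2], reflections are allowed. The associated map $P\to Q$ is considered only outside a finite union of hyperplanes.

### Previous results

**Dissections.** Tian, Vaishampayan and Sloane [1] dissected $T_{w-1}\times[0,1/w]$ to $T_w$ with $(w^2-w+2)/2$ pieces. Iterating gives a dissection of $B_w$ to $T_w$ with at most about $(w!)^2/2^w$ pieces, whose map takes $O(w^2)$ operations to evaluate.

Sloane and Vaishampayan [2], generalizing a dissection of Schöbi, dissected every $H_w(\alpha)$ to a brick with at most $w!$ pieces. Their evaluation time is again $O(w^2)$. To my knowledge these are the best bounds proved so far. A recent lattice analogue [3], which uses unimodular maps in place of isometries, also uses up to $k$ pieces at the $k$-th step. Maps between a brick and a cube can be evaluated in linear time [4].

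**Coding.** The motivation in [1] was to encode data as words of length $n$ and weight $w$. That encoder takes $O(w^2)$ operations and loses some rate through rounding.

Enumerative coding [5] is lossless, meaning that it is a bijection between $\{0,\dots,\binom nw-1\}$ and the set of all such words. It handles $w$ binomial coefficients of up to about $w\log(n/w)$ bits; see [6] for implementations. Ryabko [7] obtained a lossless method using $n(\log n)^{O(1)}$ bit operations. All the lossless methods I know take time at least of order $\min(n,w^2)$. Faster schemes for sparse words, such as bits-back coding [8] and gap codes [9], have nonzero redundancy in general.

### New results

**Theorem 1.** Let $w\ge2$.

(a) $T_w$ can be dissected to $B_w$ with fewer than $15.5^w$ convex pieces, each moved by a coordinate permutation and a translation.

(b) Every $H_w(\alpha)$ can be dissected to a brick with at most $62^w$ convex pieces. Also, $T_w$ can be dissected to a cube with at most $77^w$ convex pieces.

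(c) Every dissection of a $w$-simplex to a parallelepiped has at least $0.96\cdot1.006^w$ pieces, whether or not the pieces are convex.

Thus the optimal number of pieces in each problem in (a) and (b) is $2^{\Theta(w)}$. The bound in (a) is smaller than $w!$ for all $w\ge40$.

**Theorem 2.** There is an explicit dissection of $T_w$ to $B_w$ whose map and inverse map can each be evaluated with $O(w\log^2w)$ arithmetic operations and comparisons, in the worst case.

**Theorem 3.** Let $n\ge2$, $1\le w\le n$ and $b=w\lceil\log_2(n+1)\rceil$. Represent a word of length $n$ and weight $w$ by the sorted list of positions of its ones. There is a bijection from these words to $\{0,\dots,\binom nw-1\}$ that is computable in $O(b\log^3b)$ bit operations, and whose inverse is computable in $O(b\log^4b)$ bit operations. Both algorithms are deterministic and use no precomputed tables.

For $w\approx\sqrt n$, Theorem 3 lowers the cost of lossless coding from at least order $n$ to $\sqrt n(\log n)^{O(1)}$.

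Theorems 1(a) and 2 use two different members of one family of dissections, constructed in Section 2. The first member is chosen at random. I do not claim that a single dissection attains both bounds. Theorem 3 is proved separately, by an arithmetic method.

## 2. A family of dissections

We regard a point of $T_w$ as a set of $w$ points on the circle $\mathbb T=\mathbb R/\mathbb Z$. We delete these points one at a time, and each deletion produces one coordinate of the brick. In contrast to [1], the remaining points are not moved.

Put $N=2w$. Call a list of real numbers, or of points of $\mathbb T$, *generic* if no entry and no difference of two entries is an integer multiple of $1/(N\,w!)$. The non-generic points of $T_w$ and $B_w$ lie in finitely many hyperplanes. All shifts used below are multiples of $1/(N\,w!)$, so they preserve genericity.

Let $S\subset\mathbb T$ have $k\le w$ points. Call $z\in S$ a *leader* if, for each $j=1,\dots,k-1$, the $j$-th point of $S$ after $z$ lies at distance less than $j/k$ from $z$. Distances are measured in the positive direction.

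The following is a form of the cycle lemma [10, 11]. Part (b) is close to Pollak's circular argument for counting parking functions.

**Lemma 4.**

(a) A generic set $\{y_1<\dots<y_k\}\subset[0,1)$ has exactly one leader, namely the $y_i$ that maximizes $ky_i-i$.

(b) Let $S'=\{y_1<\dots<y_{k-1}\}\subset[0,1)$, and suppose $(y_1,\dots,y_{k-1},u)$ is generic. There is exactly one $z\in\mathbb T$ with $z\equiv u\pmod{1/k}$ that is the leader of $S'\cup\{z\}$.

For $k\ge2$, the point in (b) is found as follows. Put $h_i=ky_i-i$ and $M=\max_{1\le i<k}h_i$. Choose $t\in(M-1,M)$ with $t\equiv ku\pmod1$, and let $p\ge1$ be the least index with $h_p>t$. Then $z=(t+p)/k\bmod1$.

*Proof.* (a) Extend the sequence by $y_{i+k}=y_i+1$. Then $ky_i-i$ has period $k$, and its values in one period are distinct. The condition $y_{i+j}-y_i<j/k$ says that the value at $i+j$ is less than the value at $i$.

(b) The case $k=1$ is trivial. Otherwise extend the sequence by $y_{i+k-1}=y_i+1$, so that $h_{i+k-1}=h_i+1$.

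Consider a real $z\equiv u\pmod{1/k}$. Define $p$ by $y_{p-1}<z<y_p$, and put $t=kz-p$. Then $t\equiv ku\pmod 1$. The inequality $z<y_p$ says $t<h_p$. The leader condition is
$$y_{p+j-1}-z<j/k\qquad(1\le j<k),$$
which is equivalent to $h_{p+j-k}<t$ for these $j$. These $k-1$ indices form a full period, so the condition says that $h_i<t$ for all $i<p$.

Conversely, take any $t\equiv ku\pmod1$ and let $p(t)=\min\{i\in\mathbb Z:h_i>t\}$. By genericity, no $h_i$ equals $t$. Hence $z=(t+p(t))/k$ lies between $y_{p(t)-1}$ and $y_{p(t)}$ and satisfies the leader condition.

Since $p(t+1)=p(t)+k-1$, replacing $t$ by $t+1$ replaces $z$ by $z+1$. So there is exactly one solution on $\mathbb T$. Finally, $h_i\le M-1$ for $i\le0$. Therefore $t\in(M-1,M)$ gives $1\le p(t)\le k-1$. ∎

Divide $[0,1)$ into the *cells* $C_j=[j/N,(j+1)/N)$, for $0\le j<N$. For each $k\le w$, choose a permutation $\pi_k$ of $\{0,\dots,N-1\}$ and an integer $a_k\in\{0,\dots,N-1\}$. Set
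$$\phi_k(y)=y+\frac{\pi_k(j)-j}{N}+\frac{a_k}{kN}\qquad(y\in C_j).$$
Modulo 1, this is a bijection of $\mathbb T$ that permutes the cells and then rotates the circle.

**The map $\Phi$.** Given a generic $x\in T_w$, put $S_w=\{x_1,\dots,x_w\}$. For $k=w,w-1,\dots,1$:

1. Let $z_k\in S_k$ be the point for which $\phi_k(z_k)$ is the leader of $\phi_k(S_k)$ on $\mathbb T$.
2. Put $m_k=\lfloor k\phi_k(z_k)\rfloor$ and $u_k=\phi_k(z_k)-m_k/k$.
3. Put $S_{k-1}=S_k\setminus\{z_k\}$.

Define $\Phi(x)=(u_1,\dots,u_w)\in B_w$.

Let $c_j$ be the number of coordinates of $x$ in $C_j$, and let $j_k$ be the index of the cell containing $z_k$. The *record* of $x$ is
$$(c_0,\dots,c_{N-1};\ j_w,m_w;\ \dots;\ j_1,m_1).$$

**Proposition 5.** For every choice of the $\pi_k$ and $a_k$, the map $\Phi$ defines a dissection of $T_w$ to $B_w$ with one convex piece for each record that occurs. Each piece is moved by a coordinate permutation and a translation.

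*Proof.* Apply Lemma 4(b) to $\phi_k(S_{k-1})$. It shows that each generic pair $(S_{k-1},u_k)$ with $0<u_k<1/k$ arises from exactly one $S_k$. Hence $\Phi$ is a bijection between the generic points of $T_w$ and those of $B_w$.

The point $z_k$ is the leftmost point of $S_k$ in its cell. Otherwise the $(k-1)$-st point after $\phi_k(z_k)$ would lie at distance greater than $1-1/N\ge(k-1)/k$, contradicting the leader condition.

A record therefore determines:

- the cell of every $x_i$, and hence every constant $\phi_k(x_i)-x_i$;
- the indices $i_k$ for which $z_k=x_{i_k}$;
- the cyclic order of the points of each $\phi_k(S_k)$.

Given this information, the conditions for a generic $x$ to have that record are strict linear inequalities. They express the order of the coordinates, cell membership, the leader conditions, and $m_k<k\phi_k(x_{i_k})<m_k+1$. So they define an open convex polytope. On this polytope, $u_k$ equals $x_{i_k}$ plus a constant.

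There are finitely many records, the generic points are dense, and $\Phi$ is bijective on them. Thus these open polytopes are disjoint and their closures cover $T_w$. The same holds for their images in $B_w$. ∎

## 3. Counting the pieces: proof of Theorem 1(a)

There are only exponentially many vectors of cell counts. We show that, after a random permutation of the cells, the counts leave on average only a bounded number of possibilities for the leader.

Let $d=(d_0,\dots,d_{N-1})$ be a word of nonnegative integers with sum $k$, where $1\le k\le w$. Put $\rho=k/N$. Call position $j$ *eligible* if, with indices read cyclically,
$$d_j+\dots+d_{j+m-1}>(m-1)\rho\qquad(1\le m\le N).\tag{1}$$

Suppose $d$ lists the cell counts of $S_k$ in permuted order, so that $d_{\pi_k(j)}=|S_k\cap C_j|$. Then $\pi_k(j_k)$ is eligible. Indeed, the $m$ consecutive image cells beginning with the leader's cell contain the closed arc of length $(m-1)/N$ that starts at the leader. This arc contains the leader and the next $\lfloor(m-1)\rho\rfloor$ points.

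**Lemma 6.** In a uniformly random rearrangement of $d$, the expected number of eligible positions is at most $\bigl(1-(k-1)/N\bigr)^{-2}$.

*Proof.* Let $Z$ be the number of zeros in $d$, so $N-k\le Z\le N-1$. Let $A$ be the number of distinct rearrangements of $d$, and let $G$ be the number of those in which position 0 is eligible. By cyclic symmetry, the expectation is $NG/A$.

The word $d$ with two extra zeros has
$$A'=A\,\frac{(N+1)(N+2)}{(Z+1)(Z+2)}$$
distinct rearrangements. For such a rearrangement $e$, put $s_m=\sum_{i=0}^{m-1}(\rho-e_i)$, so that $s_{N+2}=2\rho$. Call $e$ *good* if
$$s_m<\rho\quad(1\le m\le N)\qquad\text{and}\qquad s_{N+1}=\rho.$$
By (1), appending two zeros to a word counted by $G$ gives a good word.

No nontrivial rotation of a good word is good. To see this, rotate a good word left by $r$ places, where $1\le r\le N+1$. The new partial sum of length $N+2-r$ is $2\rho-s_r$.

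- If $r\ge2$, this length is at most $N$ and the sum is at least $\rho$.
- If $r=1$, this length is $N+1$ and the sum exceeds $\rho$.

In both cases the rotated word is not good. Hence distinct pairs (good word, rotation amount) give distinct words, and $(N+2)G\le A'$. It follows that
$$\frac{NG}{A}\le\frac{N(N+1)}{(Z+1)(Z+2)}\le\Bigl(\frac N{Z+1}\Bigr)^2\le\Bigl(\frac N{N-k+1}\Bigr)^2.\qquad∎$$

Now choose all the $\pi_k$ and $a_k$ independently and uniformly. We generate a list of sequences that includes every record.

Start with all $\binom{N+w-1}{w}$ vectors of cell counts with sum $w$. For $k=w,\dots,1$, extend each sequence by every pair $(j_k,m_k)$ satisfying the following two conditions:

- $\pi_k(j_k)$ is eligible for the remaining counts, arranged by $\pi_k$;
- $m_k$ is a value taken by $\lfloor k\phi_k\rfloor$ on $C_{j_k}$.

The remaining count in cell $j_k$ is then reduced by one. That count was positive, by (1) with $m=1$.

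The interval $k\phi_k(C_j)$ is half-open, has length $k/N$, and has left endpoint $(k\pi_k(j)+a_k)/N$. So, conditional on $\pi_k$, the floor takes two values on it with probability $(k-1)/N$, and one value otherwise.

The list present before step $k$ is independent of $(\pi_k,a_k)$. By Lemma 6, each sequence in that list has on average at most
$$\frac{1+(k-1)/N}{(1-(k-1)/N)^2}$$
extensions. Since $N=2w$, the expected number of records is at most
$$\binom{3w-1}{w}\prod_{j=0}^{w-1}\frac{1+j/(2w)}{(1-j/(2w))^2}.$$

We have $\binom{3w-1}{w}=\frac23\binom{3w}{w}\le\frac23(27/4)^w$. The factors in the product increase with $j$, so the product is at most
$$\exp\Bigl(w\int_0^1\ln\frac{1+t/2}{(1-t/2)^2}\,dt\Bigr)=\Bigl(\frac{27e}{32}\Bigr)^w.$$
The expected number of records is therefore at most
$$\frac23\Bigl(\frac{729e}{128}\Bigr)^w<15.5^w.$$
Some choice of the $\pi_k$ and $a_k$ meets this bound, and Proposition 5 completes the proof. ∎

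By Markov's inequality, a random choice gives at most $16^w$ pieces with probability at least $1-0.97^w$.

## 4. Hill simplices and cubes: proof of Theorem 1(b)

Composing dissections with $m$ and $m'$ convex pieces gives a dissection with at most $mm'$ convex pieces.

**Hill simplices.** The Gram matrix of $v_1,\dots,v_w$ is invariant under permutations. Hence the linear map $x\mapsto\sum x_iv_i$ conjugates coordinate permutations to isometries. By part (a), $H_w(\alpha)$ can be dissected with fewer than $15.5^w$ convex pieces to the parallelepiped $P$ with edge vectors $e_k=v_k/k$.

We pass from $P$ to a brick by superposing two lattice tilings, as in the Two Tile Theorem of [2]. Let $e_j^*$ be the Gram–Schmidt vectors of $e_1,\dots,e_w$, and let $R$ be the brick they span.

For $k>j$, the projection of $v_k$ onto the span of $v_1,\dots,v_j$ is $\mu_j(v_1+\dots+v_j)$, where $\mu_j=\alpha/(1+(j-1)\alpha)$. Therefore
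$$e_k=e_k^*+\sum_{j<k}\frac{j\mu_j}{k}\,e_j^*.$$
This change of basis is unitriangular, so both $R$ and $P$ tile space under the lattice $\Lambda=\sum_k\mathbb Ze_k$. The full-dimensional sets $P\cap(R+\lambda)$, for $\lambda\in\Lambda$, are thus the convex pieces of a dissection of $P$ to $R$.

In the basis $(e_j^*)$, the $j$-th coordinate on $P$ ranges over an interval of length $1+\sigma_j$, where
$$\sigma_j=|\mu_j|\sum_{k=j+1}^w\frac jk.$$
If $\alpha\ge0$, then $j\mu_j\le1$, so $\sum_j\sigma_j\le\sum_k(k-1)/k\le w$. If $\alpha<0$, then $(w-j)|\mu_j|<1$, so each $\sigma_j\le1$ and again $\sum_j\sigma_j\le w$.

To count the relevant $\lambda=\sum n_ke_k$, choose $n_w,n_{w-1},\dots,n_1$ in that order. Given the previous choices, $n_j$ must lie in an open interval of length $2+\sigma_j$. By the arithmetic–geometric mean inequality, the number of pieces is at most $\prod_j(3+\sigma_j)\le4^w$. The composed dissection has at most $62^w$ pieces.

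**Cubes.** We use the classical slide dissection of a rectangle. For $1<r\le2$, cut $[0,r]\times[0,1]$ into three convex pieces:

- $\{x\le1,\ x+y\le r\}$, which stays fixed;
- $\{x\ge1,\ x+y\le r\}$, which is translated by $(-1,1)$;
- $\{x+y\ge r\}$, which is translated by $(1-r,r-1)$.

The result is $[0,1]\times[0,r]$. Only translations are used, so the axes may be rescaled. For general $r\ge1$, first cut the rectangle into $\lfloor r\rfloor$ strips and restack them, and then slide. Thus we can divide one side of a brick by $r$ and multiply another by $r$ using at most $3r$ convex pieces.

Let $s=(w!)^{-1/w}$, and start from $B_w$. While there are sides $a>s>a'$, apply this move with $r=\min(a/s,s/a')$. After at most $w-1$ moves we have a cube. If $B_w$ has $m$ sides longer than $s$, the product of the ratios used is
$$\prod_{k=1}^m\frac1{ks}=\frac{s^{-m}}{m!}\le e^{1/s}\le e^{(w+1)/2}.$$
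Together with part (a), this gives at most $15.5^w\,3^{w-1}e^{(w+1)/2}\le77^w$ pieces. ∎

## 5. The lower bound: proof of Theorem 1(c)

Let $T$ be a simplex and $P$ a parallelepiped, both of volume 1 and in arbitrary position. Put $K=T\cap P$. We show that
$$|K|\le(8/7)^{1/4}\,1.006^{-w}.\tag{2}$$
Every piece of a dissection lies in such an intersection, and $(7/8)^{1/4}>0.96$. So (2) proves the claim.

For a body $A$, let $g_A(z)=|A\cap(A+z)|$. Then $\int g_A=|A|^2$. Since $g_K\le g_T$ and $g_K\le g_P$, the Cauchy–Schwarz inequality gives
$$|K|^4\le\Bigl(\int g_T^{2/3}g_P^{1/3}\Bigr)^2\le\int g_T^{4/3}\int g_P^{2/3}.\tag{3}$$

After a volume-preserving linear change of variables, $g_P(z)=\prod_i(1-|z_i|)_+$. Hence $\int g_P^{2/3}=(6/5)^w$.

For the simplex we use a standard computation, as in Rogers and Shephard [12]. Let $\lambda_0,\dots,\lambda_w$ be the barycentric coordinates of $T$, with linear parts $\ell_i$. The set $T\cap(T+z)$ is defined by the inequalities $\lambda_i\ge\max(0,\ell_i(z))$. Therefore
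$$g_T(z)=(1-\|z\|)_+^w,\qquad\text{where }\ \|z\|=\sum_i\max(0,\ell_i(z))=\tfrac12\sum_i|\ell_i(z)|.$$
If $V$ is the volume of the unit ball of this norm, then
$$\int g_T^p=V\int_0^1wr^{w-1}(1-r)^{pw}\,dr=V\prod_{j=1}^w\frac j{pw+j}.$$
This equals 1 for $p=1$, which determines $V$. Hence
$$\int g_T^{4/3}=\prod_{j=1}^w\frac{w+j}{4w/3+j}=\exp\sum_{j=1}^w\psi(j/w),\qquad\psi(t)=\ln\frac{1+t}{4/3+t}.$$

The function $\psi$ is increasing, so the sum is at most $\psi(1)-\psi(0)+w\int_0^1\psi$. Evaluating these terms gives
$$\int g_T^{4/3}\le\tfrac87\bigl(3\,(4/7)^{7/3}\bigr)^w.$$
By (3), $|K|^4\le\frac87\gamma^w$, where
$$\gamma=\tfrac{18}5(4/7)^{7/3}<0.976<1.006^{-4}.$$
This proves (2). ∎

## 6. Fast evaluation: proof of Theorem 2

Take every $\phi_k$ to be the identity. The map $\Phi$ is then:

> For $k=w,\dots,1$, let $y_1<\dots<y_k$ be the remaining coordinates. Find the $i$ that maximizes $ky_i-i$, output $u_k=y_i\bmod 1/k$, and delete $y_i$.

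Its inverse inserts points for $k=1,\dots,w$ by the formula in Lemma 4(b). The floors needed are of numbers of size $O(w)$, so each can be found with $O(\log w)$ comparisons.

It suffices to maintain a set of at most $w$ keys $y_1<y_2<\cdots$ so that each of the following takes $O(\log^2w)$ operations:

1. Insert or delete a key.
2. Given $k$, find $\max_i(ky_i-i)$ and a maximizing key.
3. Given $k$ and $t$, find the least $p$ with $ky_p-p>t$.

We adapt the dynamic convex hull method of Overmars and van Leeuwen [13]. The adaptation is needed because one update changes the index of every later key.

**Stored data.** Keep the keys at the leaves of an AVL tree. If the keys below a node $v$ are $y'_1<\dots<y'_m$, put
$$f_v(q)=\max_i(qy'_i-i).$$
If $v$ has children $L$ and $R$, then $f_v=\max(f_L,\,f_R-|L|)$, where $|L|$ is the number of keys below $L$. Every slope of $f_L$ is smaller than every slope of $f_R$. So the two terms cross at a unique point $\tau_v$. The first is larger to the left of $\tau_v$, and the second to the right.

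Each node stores its number of keys and its least and greatest key. Each internal node also stores $\tau_v$ and $f_v(\tau_v)$.

**Queries.** Comparing $q$ with the stored crossing points along one downward path evaluates $f_v(q)$ and finds a maximizing key. This takes $O(\log w)$ operations and gives operation 2.

For operation 3, descend from the root, keeping count of the keys passed over on the left. At each node, evaluate $f_L(k)$ and subtract this count. Go left exactly when the result exceeds $t$. The total cost is $O(\log^2w)$.

**Updates.** An update, including rebalancing, invalidates the data at $O(\log w)$ nodes. We recompute these from the bottom up. It remains to find $\tau=\tau_v$ in $O(\log w)$ operations when the data below $v$ are correct.

Choose $s$ strictly between the keys below $L$ and those below $R$. For a node $a$ in the subtree of $v$, let $d_a$ be the number of keys below $v$ that precede those below $a$. Put
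$$G_a(q)=f_a(q)-d_a-sq.$$
This function is strictly decreasing if $a$ is in the subtree of $L$, and strictly increasing if $a$ is in the subtree of $R$.

Maintain a node $a$ in the left subtree and a node $a'$ in the right subtree such that
$$G_a(\tau)=G_{a'}(\tau)=G_v(\tau).$$
Start with $a=L$ and $a'=R$. If both nodes are internal, compare the known values $G_a(\tau_a)$ and $G_{a'}(\tau_{a'})$.

- If $G_a(\tau_a)\ge G_{a'}(\tau_{a'})$, monotonicity gives $G_a\ge G_{a'}$ at $\min(\tau_a,\tau_{a'})$. So $\tau\ge\min(\tau_a,\tau_{a'})$.
- Otherwise $G_a<G_{a'}$ at $\max(\tau_a,\tau_{a'})$. So $\tau<\max(\tau_a,\tau_{a'})$.

In either case we learn on which side of one stored crossing point $\tau$ lies. We replace that node by the corresponding child, which preserves the invariant.

If exactly one node is a leaf, evaluate both functions at the other node's crossing point and descend in the same way. If both are leaves, solve one linear equation to obtain $\tau$ and $f_v(\tau)$. There are $O(\log w)$ steps, each of constant cost.

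The map and its inverse each use $O(w)$ of the operations 1–3. ∎

## 7. Lossless coding: proof of Theorem 3

We split a word at its median one, as in interpolative coding [14]. We evaluate the resulting counts by binary splitting, a technique also used in [7]. To invert the map, we locate the median by a discrete Newton iteration.

Integers of $B$ bits can be multiplied in $O(B\log B)$ bit operations [15]. By the standard reduction, division with remainder has the same cost.

### The bijection

Identify a word with a $w$-subset $S$ of $\{0,\dots,n-1\}$. The empty set has rank 0. For $w\ge1$, put $h=\lceil w/2\rceil$ and $D=n-w$. The $h$-th smallest element of $S$ is $m=x+h-1$ for some $x\in\{0,\dots,D\}$. The number of sets with this value of $x$ is
$$p(x)=\binom{x+h-1}{h-1}\binom{D-x+w-h}{w-h}.$$

Put $F(x)=\sum_{0\le y<x}p(y)$, and define
$$\operatorname{rank}(S)=F(x)+r_-\binom{n-m-1}{w-h}+r_+.\tag{4}$$
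Here $r_-$ is the rank of the part of $S$ below $m$, as an $(h-1)$-subset of an $m$-element interval. Similarly, $r_+$ is the rank of the part above $m$, as a $(w-h)$-subset of an $(n-m-1)$-element interval. By induction, (4) is a bijection onto $\{0,\dots,\binom nw-1\}$.

To invert it at $r$, find the $x^*$ with $F(x^*)\le r<F(x^*+1)$. One division with remainder then gives $r_-$ and $r_+$, and we recurse.

### Evaluating $F$

For $0\le x\le D$, the number $F(x)$ counts the sets with at least $h$ elements below $m=x+h-1$. Thus
$$F(x)=\sum_{j=h}^wt_j,\qquad t_j=\binom mj\binom{n-m}{w-j}.$$
For $h\le j\le w$ we have $t_{j+1}=t_jP_j/Q_j$, where
$$P_j=(m-j)(w-j),\qquad Q_j=(j+1)(n-m-w+j+1)>0.$$
Writing $s_j=\sum_{h\le i<j}t_i$, we obtain
$$\begin{pmatrix}t_{j+1}\\ s_{j+1}\end{pmatrix}=\frac1{Q_j}\begin{pmatrix}P_j&0\\ Q_j&Q_j\end{pmatrix}\begin{pmatrix}t_j\\ s_j\end{pmatrix}.$$

There are at most $w$ such matrices, with entries of $O(\log n)$ bits. Multiply them in a balanced binary tree, do the same with the $Q_j$, and divide once at the end. Each binomial coefficient needed for $t_h$, for $p(x)$ or in (4) is likewise a quotient of two products of at most $w$ integers of $O(\log n)$ bits. Hence one evaluation of $F$ or $p$ costs
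$$O(w\log n\cdot\log^2b)\tag{5}$$
bit operations.

### Finding $x^*$ with $O(\log b)$ evaluations

One evaluation of $F(x)$ decides whether $x\le x^*$. Plain binary search would take order $\log n$ evaluations, which is too many when $n$ is very large compared with $w$.

We use the fact that $p$ varies slowly. For $0\le x<D$,
$$\frac{p(x+1)}{p(x)}=\frac{1+(h-1)/(x+1)}{1+(w-h)/(D-x)},$$
and hence
$$\Bigl|\ln\frac{p(x+1)}{p(x)}\Bigr|\le\frac w{\min(x+1,D-x)}.\tag{6}$$

*Stage 1.* Partition $\{0,\dots,D\}$ into the maximal intervals on which $\lfloor\log_2\min(x+1,D-x+1)\rfloor$ is constant. There are $O(\log n)$ such intervals, with explicit endpoints. Binary search finds the one containing $x^*$ in $O(\log b)$ evaluations.

If the constant on this interval is $i$, put $d=2^i$. The interval has at most $2d$ elements. By (6), $\ln p$ changes by at most $w/d$ between consecutive elements of it.

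*Stage 2.* Maintain a subinterval $\{a,\dots,a+\ell-1\}$ containing $x^*$, and write $\delta=w\ell/d$. After $O(1+\log w)$ bisections, either $\ell=1$ and we are done, or $\delta\le1/16$.

*Stage 3.* Compute the rational number $y=(r-F(a))/p(a)$, and let $\xi=x^*-a$. On the current interval, $p/p(a)$ lies between $e^{-\delta}$ and $e^\delta$. Therefore
$$\xi e^{-\delta}\le y<(\xi+1)e^\delta.$$
Using $\xi+1\le\ell$, $e^{-\delta}\ge1-\delta$ and $e^\delta\le1+2\delta$, we get
$$y-1-2\delta\ell<\xi\le y+\delta\ell.$$
This leaves at most $2+3\delta\ell$ candidates for $\xi$.

If $\delta\ell\le2$, test the at most eight candidates that lie in the current interval. Otherwise, restrict the current interval to the candidates and repeat Stage 3. The new length is at most $4\delta\ell$, so the new value $\delta'$ satisfies
$$4\delta'\le(4\delta)^2.$$
Initially $4\delta\le1/4$, and always $\delta\ge1/d\ge1/n$. So there are $O(\log b)$ repetitions.

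### Total cost

Both subproblems in (4) have weight at most $w/2$. The recursion therefore has $O(\log b)$ levels, and the weights on each level sum to at most $w$.

By (5), one evaluation in every nonempty subproblem of a level costs $O(b\log^2b)$ in total. Ranking uses $O(1)$ evaluations per subproblem, and unranking uses $O(\log b)$. These evaluations dominate the remaining arithmetic. The total costs are therefore $O(b\log^3b)$ and $O(b\log^4b)$. ∎

## References

1. C. Tian, V. A. Vaishampayan and N. J. A. Sloane, *Constant weight codes: a geometric approach based on dissections*, arXiv:0706.1217.
2. N. J. A. Sloane and V. A. Vaishampayan, *Generalizations of Schöbi's tetrahedral dissection*, Discrete Comput. Geom. 41 (2009); arXiv:0710.3857.
3. F. Gonçalves, J. P. Ferreira and M. Radziwiłł, *Uniformly bounded orthonormal bases of homogeneous polynomials on the complex sphere*, arXiv:2610.14160.
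4. A. Campello and V. A. Vaishampayan, *A generalization of Montucla's rectangle-to-rectangle dissection to higher dimensions*, arXiv:1506.04118.
5. T. M. Cover, *Enumerative source encoding*, IEEE Trans. Inform. Theory 19 (1973).
6. A. Genitrini and M. Pépin, *Lexicographic unranking of combinations revisited*, Algorithms 14 (2021), 97.
7. B. Ryabko, *Fast enumeration of combinatorial objects*, arXiv:cs/0601069.
8. D. Severo, J. Townsend, A. Khisti, A. Makhzani and K. Ullrich, *Compressing multisets with large alphabets using bits-back coding*, arXiv:2107.09202.
9. B. Sasidharan, E. Viterbo and S. H. Dau, *Binary constant weight codes with low-complexity encoding and decoding*, arXiv:2401.16647.
10. A. Dvoretzky and Th. Motzkin, *A problem of arrangements*, Duke Math. J. 14 (1947).
11. F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).
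12. C. A. Rogers and G. C. Shephard, *The difference body of a convex body*, Arch. Math. 8 (1957).
13. M. H. Overmars and J. van Leeuwen, *Maintenance of configurations in the plane*, J. Comput. System Sci. 23 (1981).
14. A. Moffat and L. Stuiver, *Binary interpolative coding for effective index compression*, Information Retrieval 3 (2000).
15. D. Harvey and J. van der Hoeven, *Integer multiplication in time $O(n\log n)$*, Ann. of Math. 193 (2021).
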